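\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Extremal mean orders of sub-$k$-trees of series-reduced $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $k$ and $n$, we determine the minimum and the maximum of the global mean
sub-$k$-tree order over the $k$-trees of order $n$ that have no $k$-clique of degree $2$.
The minimum is attained only by a $k$-star or a $k$-comb, with the single exception
$(k,n)=(4,16)$. The maximum is attained only within an explicit one-parameter family of
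caterpillars. For fixed $k$ it equals $\frac{3n+k-11}{4}+o(1)$ when $n-k$ is odd, and
$\frac3{68}$ less when $n-k$ is even. This replaces the bounds of Cambie, McCoy, Wagner
and Yap [Electron. J. Combin. 31 (2024), P1.62] by exact values.
\end{abstract}

{\small\noindent 2020 Mathematics Subject Classification: 05C05, 05C35.\\
Keywords: $k$-trees, series-reduced trees, mean subtree order.}

\section{Introduction}

The study of the mean order of the subtrees of a tree goes back to Jamison~\cite{J83}.
Among trees of order $n$, this mean ranges from about $\frac n3$ to nearly $n$. Both
extremes need vertices of degree $2$: without them the mean lies between $\frac n2$ and
$\frac{3n}4$, as Vince and Wang~\cite{VW10} proved. Stephens and
Oellermann~\cite[Problem~6]{SO18} asked what happens for $k$-trees.

\begin{definition}[$k$-tree]
A \emph{$k$-tree} is a graph that can be built from $K_k$ by repeatedly adding a vertex
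whose neighborhood is a $k$-clique. The \emph{degree} of a $k$-clique counts the
$(k+1)$-cliques through it. A $k$-tree is \emph{series-reduced} if no $k$-clique has
degree $2$.
\end{definition}

The \emph{sub-$k$-trees} of a $k$-tree $T$ are those of its subgraphs that are $k$-trees,
and the \emph{global mean order} $\mu(T)$ is their average number of vertices. Cambie,
McCoy, Wagner and Yap~\cite{CMWY} proved that a series-reduced $k$-tree of order $n$
satisfies
\begin{equation}\label{eq:old}
\frac{n+k}{2}-o_n(1)<\mu(T)<\frac{3n+k-3}{4}.
\end{equation}
They also showed that the $k$-star is the minimizer once $n$ is large in terms of $k$, and
they gave examples with $\mu(T)=\frac{3n+k}4-\frac{37}{12}+o_n(1)$. Here we find both
extremes exactly, for every $k$ and $n$.

We write $m=n-k$ throughout, and assume $m\ge5$, since for smaller $m$ only $k$-stars are
series-reduced. The $k$-tree has $m$ cliques of order $k+1$, which we call \emph{cells}. A
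\emph{junction} is a $k$-clique of degree at least $3$. A cell is a \emph{leaf} if it
contains only one junction, and \emph{inner} otherwise. To \emph{spread} $a\ge2$ leaves
over $j$ given $k$-cliques means to attach them to exactly $\min\{j,\lfloor a/2\rfloor\}$
of these cliques, in groups whose sizes differ by at most $1$.

\begin{definition}
A \emph{spine} of length $i$ consists of cells $e_1,\dots,e_i$ in which consecutive cells
share a junction of degree $3$, together with a leaf at each of these $i-1$ junctions.
\begin{enumerate}
\item A \emph{$k$-comb} is a spine of length $i=\lfloor\frac{m-3}2\rfloor$ with two leaves
at an unused $k$-clique of $e_1$, and the remaining two or three leaves at another unused
$k$-clique of $e_i$.
\item $D_0$ is the $k$-star, in which all cells share one $k$-clique. $D_1$ is a cell with
$m-1$ leaves spread over its $k+1$ $k$-cliques. For $2\le i\le\frac{m-3}2$, write
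$m-2i+1=a+b$ with $a-b\in\{0,1\}$. Then $D_i$ is a spine of length $i$ with $a$ leaves
spread over the $k$ unused $k$-cliques of $e_1$ and $b$ leaves spread over those of $e_i$.
\end{enumerate}
\end{definition}

One description may fit several non-isomorphic $k$-trees, which then have the same mean
order. A \emph{minimizer} or \emph{maximizer} is a series-reduced $k$-tree of order $n$
with the least or greatest value of $\mu$. Our first result removes the error term and the
assumption that $n$ is large from the lower bound.

\begin{theorem}\label{thm:min}
If $(k,n)\ne(4,16)$, then every minimizer is a $k$-star or a $k$-comb. Thus, with
$r=\lfloor\frac{m-3}2\rfloor$, the minimum of $\mu(T)-k$ is the smaller of
\[
\frac{m2^{m-1}}{2^m+km}\qquad\text{and}\qquad
\begin{cases}
\dfrac{(27r-15)2^r+5r+27}{18\cdot2^r-3r-10+km}&\text{if $m$ is odd,}\\[3mm]
\dfrac{(45r+1)2^r+5r+31}{30\cdot2^r-3r-14+km}&\text{if $m$ is even.}
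\end{cases}
\]
If $(k,n)=(4,16)$, the minimum of $\mu(T)$ is $4+\frac{4016}{685}$. It is attained exactly
when four inner cells share a junction and each has a second junction with two leaves.
\end{theorem}

For large $m$, the star wins while $k$ is below a threshold of order $2^{m/2}/m$, and the
comb wins above it. The comb is the example used in~\cite{CMWY} to approach the
\emph{upper} bound for fixed $k$. The true maximizers have heavier ends.

\begin{theorem}\label{thm:max}
Every maximizer is a $D_i$ with $0\le i\le\frac{m-3}2$. Thus the maximum of $\mu(T)$ is
$\max_i\mu(D_i)$.
\end{theorem}

The values $\mu(D_i)$ are computed in closed form in Section~\ref{sec:values}. They yield
the following, where all implied constants are absolute.

\begin{corollary}\label{cor:max}
There is an absolute constant $c$ such that for $2^{m/2}\ge ckm^2$ the maximizers are
exactly the $D_i$ with $i=\lfloor\frac{m-7}2\rfloor$, and the maximum is
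\[
\frac{3n+k-11}{4}-\frac{3}{68}\,\mathbf 1_{\{m\text{ even}\}}+O\big(km^22^{-m/2}\big).
\]
Whenever $2^m\ge km^2$, the maximum is
$k+\min\{\frac{3m}4,\;m-\frac12\log_2(km^2)\}+O(1)$.
\end{corollary}

So for fixed $k$, the upper bound in~\eqref{eq:old} can be lowered by $2-o(1)$, and this is
best possible.

\subsection{Related Results}
For $k=1$, Haslegrave~\cite{H14} characterized the sequences of series-reduced trees with
$\mu(T)/n$ tending to $\frac12$ or $\frac34$. He also proved
$\mu(T)<\frac{3n}4-\frac{2t}5$, where $t$ is the number of internal vertices with at most
one internal neighbor. The minimizers for $k=1$ are known for every $n$; see the account
in~\cite[Section~3.1]{CMWY}. To our knowledge, Theorem~\ref{thm:max} and
Corollary~\ref{cor:max} are new even for $k=1$.

Without a degree restriction, Jamison conjectured that the maximizing trees are
caterpillars. This was studied in~\cite{MO19,CWW21}, and a proof has been reported
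in~\cite{J26}. Those trees have mean order $n-o(n)$, so for large $n$ they are not
series-reduced. Luo and Xu~\cite[Question~35]{LX23} asked the corresponding question for
$k$-trees.

Our setup uses earlier ideas. Subtree polynomials, their recursion and their logarithmic
derivatives come from~\cite{J83}. The passage from sub-$k$-trees to connected sets of cells
is from~\cite{SO18}; see also~\cite{BKMO}. Comparing means after moving a branch is the
idea behind the gluing lemmas of~\cite{MO19,BKMO}. Lemma~\ref{lem:est}(c) is close to
Haslegrave's lower bound on local means~\cite{H14}.

\medskip\noindent{\bf Outline:} Section~\ref{sec:not} sets up the polynomials and the
estimates common to both proofs. Theorem~\ref{thm:min} is proven in Section~\ref{sec:min},
and Theorem~\ref{thm:max} and Corollary~\ref{cor:max} in Section~\ref{sec:max}.

\section{Notation and Definitions}\label{sec:not}

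For a polynomial $f$ in $x$, let $|f|$ be its degree, and put
\[
N_f=f(1),\qquad d_s(f)=2f'(1)-sf(1),\qquad d_f=d_{|f|}(f).
\]
If $N_f>0$, put $\mu(f)=f'(1)/f(1)$ and $\xi(f)=d_f/N_f=2\mu(f)-|f|$. Both $\mu$ and $\xi$
are additive over products, and $d_{s+t}(fg)=d_s(f)N_g+N_fd_t(g)$. For $N_f>N_g>0$ we have
\begin{equation}\label{eq:sub}
\mu(f-g)-\mu(f)=\frac{N_g(\mu(f)-\mu(g))}{N_f-N_g}.
\end{equation}
We abbreviate $y=1+x$, $z=xy$ and $[r]=1+z+\dots+z^{r-1}$. For $|f|\ge2$ and $N_f>2$,
\begin{equation}\label{eq:xi}
\xi(f-1)=\frac{d_f+|f|}{N_f-1},\qquad \xi(f-y)=\frac{d_f+2|f|-2}{N_f-2}.
\end{equation}
Further, $\tau_r:=\xi([r])=r-4+\frac{3r}{2^r-1}$. So $\tau_1=\tau_2=0$, $\tau_3=\frac27$,
and $\tau_r\ge\frac45$ for $r\ge4$.

The \emph{incidence tree} of $T$ joins each cell to its $k+1$ $k$-cliques. Induction along
the construction of $T$ gives three facts. It is a tree with $m$ cells and $K:=km+1$
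$k$-cliques. Every tree in which one color class has all degrees equal to $k+1$ arises in
this way. For $j\ge1$, the sub-$k$-trees of order $k+j$ correspond to the connected sets of
$j$ cells, two cells being adjacent if they share a $k$-clique. We may therefore modify $T$
by modifying its incidence tree. Let
\[
G_T=\sum_S x^{|V(S)|-k}=K+F_T,
\]
where $S$ runs over the sub-$k$-trees. Then $\mu(T)-k=\mu(G_T)=F_T'(1)/(F_T(1)+K)$. We call
$(F_T(1),F_T'(1))$ the \emph{pair} of $T$. The $k$-star has pair $(2^m-1,m2^{m-1})$.

A \emph{branch} at a $k$-clique $C$ is a component of the incidence tree minus $C$, and its
\emph{first cell} is the one containing $C$. A \emph{bundle} is a set of branches at the
same clique $C$. Its polynomial counts, with the weights above, the sub-$k$-trees that
contain $C$ and use only cells of the bundle. We use the same letter for a bundle and its
polynomial. The polynomial of a bundle is the product of those of its branches. A leaf has
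polynomial $y$. Any other branch has polynomial $1+xA$, where $A$ is the product of the
bundles that hang from the other $k$-cliques of its first cell.

By a \emph{product} we mean a product of one or more branch polynomials of series-reduced
$k$-trees, called its \emph{factors}. It is \emph{compound} if it has at least two factors.
The product $A$ above is always compound, since no $k$-clique has degree $2$.

A \emph{fork} is a cell with at least three junctions. The \emph{comb branches} are the
leaf $c_0=y$ and the branches $c_{r+1}=1+zc_r$, whose first cell has one further junction,
carrying a leaf and $c_r$. Thus $|c_r|=2r+1$, and by induction $c_r-y=x(y^2-1)[r]$. Hence
$\xi(c_r-y)=\frac53+\tau_r$ for $r\ge1$.

\begin{lemma}\label{lem:exch}
Let $C\ne C'$ be $k$-cliques of a $k$-tree $T_0$. Let $U$, $V$ and $W$ count the
sub-$k$-trees of $T_0$ that contain only $C$, only $C'$, and both. Let $T$ arise by
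attaching bundles $X$ at $C$ and $Y$ at $C'$, possibly empty, and let $T'$ arise by
attaching them the other way round. Then $G_T-G_{T'}=(X-Y)(U-V)$.
\end{lemma}

\begin{proof}
Let $I_X$ count the sub-$k$-trees inside $X$ that do not contain its root clique, and let
$I_0$ count those of $T_0$ that contain neither $C$ nor $C'$. Then
\begin{equation}\label{eq:two}
G_T=WXY+UX+VY+I_X+I_Y+I_0.
\end{equation}
Subtract the same formula for $T'$.
\end{proof}

Given $T$, put $\lambda=\mu(T)-k$ and $\Psi(f)=\lambda f(1)-f'(1)$. So $\Psi(G_T)=0$, and
$\Psi(f)=N_f(\lambda-\mu(f))$ if $N_f>0$. A \emph{difference} of $T$ is a sum of
polynomials $G_T-G_{T'}$, where each $T'$ is series-reduced of order $n$. Every difference
$\Delta$ satisfies
\begin{equation}\label{eq:principle}
\Psi(\Delta)\ge0\ \text{ if $T$ is a minimizer,}\qquad
\Psi(\Delta)\le0\ \text{ if $T$ is a maximizer.}
\end{equation}

The only branches with $N<8$ are $y$ and $c_1$. So the only compound products with $N<16$
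are $y^2$, $y^3$ and $yc_1$. With $s_j=1+xy^j$, the following table therefore lists all
products with $N<16$, followed by $s_4$.
\[
\begin{array}{c|ccccccc|c}
P&y&y^2&c_1&y^3&s_3&yc_1&c_2&s_4\\\hline
|P|&1&2&3&3&4&4&5&5\\
N_P&2&4&5&8&9&10&11&17\\
P'(1)&1&4&8&12&20&21&31&48\\
\xi(P)&0&0&1/5&0&4/9&1/5&7/11&11/17
\end{array}
\]

\begin{lemma}\label{lem:est}
Let $P$ be a product.
\begin{enumerate}
\item[(a)] If $P\notin\{c_1,c_2\}$, then $\mu(P)\le\frac14N_P$. If $P$ is compound and
$N_P\ge16$, then $\mu(P)\le\frac3{16}N_P$.
\item[(b)] If $P\ne y$, then $\mu(P-y)-\mu(P)$ is at most $\frac{11}{15}$, and at most
$\frac{17}{33}$ unless $P=c_1$. If $N_P\ge8$, then $\mu(P-y^2)-\mu(P)\le\frac{80}{77}$.
\item[(c)] If $A$ is compound and $N_A\ge16$, then $\xi(1+xA)\ge\xi(A)+\frac9{17}$. Every
branch outside the table has $\xi\ge\frac23$. Hence $\xi(P)\ge0$, and $\xi(P)\ge\frac25$
unless all factors of $P$ are leaves, apart from at most one $c_1$.
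\item[(d)] If $P$ has exactly two factors, then $\xi(P-1)\ge\frac23$.
\item[(e)] If $P$ is compound, then $\mu(P-1)\le\mu(P)+\frac13$. Moreover, $\mu(P-1)$ is
$\frac43$ for $P=y^2$, $\frac{12}7$ for $P=y^3$, and at least $\frac{32}{15}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|P|$, the table covering $N_P<16$. The ratio $\rho(P)=\mu(P)/N_P$
satisfies $\rho(QR)=\rho(Q)/N_R+\rho(R)/N_Q$, $\rho(c_1)=\frac8{25}$ and
$\rho(c_2)=\frac{31}{121}$. Let $P=QR$ with $N_P\ge16$. If $N_Q,N_R\ge4$, then
$\rho(P)\le\frac4{25}$. If $Q=y$, then $\rho(P)\le\frac1{32}+\frac{31}{242}$. Both bounds
are below $\frac3{16}$. A branch $1+xA$ with $N_A\ge16$ has
$\mu<1+\frac3{16}N_A<\frac14(N_A+1)$.

(b) By~\eqref{eq:sub}, the two quantities are $\frac{2\mu(P)-1}{N_P-2}$ and
$\frac{4\mu(P)-4}{N_P-4}$. They are at most $\frac12$ and $1$ if $\mu(P)\le\frac14N_P$. The
stated constants come from $c_1$ and $c_2$.

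(c) We have $\xi(1+xA)=\xi(A)+1-\frac{2(1+\mu(A))}{N_A+1}$, so the first claim follows
from (a). Consider a branch $1+xA$ outside the table. If $A$ has a factor other than $y$,
then $\xi(A)\ge\frac15$ by induction, and $\frac15+\frac9{17}>\frac23$. Otherwise $A=y^j$
with $j\ge5$, and the branch has $\xi=1-\frac{j+2}{2^j+1}>\frac23$.

(d) As $\xi(P-1)>\xi(P)$, part (c) leaves only $y^2,yc_1,ys_3,yc_2,ys_4,c_1^2,c_1s_3$. For
these, \eqref{eq:xi} gives
$\frac23,\frac23,\frac{13}{17},\frac{20}{21},\frac{28}{33},\frac23,\frac9{11}$.

(e) By (a), $\mu(P-1)-\mu(P)=\frac{\mu(P)}{N_P-1}\le\frac13$. If $|P|\ge5$, then
$\mu(P)\ge\frac52$ by (c). The remaining products $y^2,y^3,y^4,yc_1$ give
$\frac43,\frac{12}7,\frac{32}{15},\frac73$.
\end{proof}

\section{The minimum global mean order}\label{sec:min}

This section proves Theorem~\ref{thm:min}. Throughout, $T$ is a minimizer other than the
$k$-star. Comparison with the star gives $\lambda<\frac m2$. So by~\eqref{eq:principle},
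\begin{equation}\label{eq:minp}
\text{no difference $\Delta$ has both $N_\Delta>0$ and $d_m(\Delta)\ge0$.}
\end{equation}
Equivalently, $\xi(\Delta)<m-|\Delta|$ whenever $N_\Delta>0$.

\subsection{Forbidden configurations}

Suppose that the branches at a junction are a comb branch $c_r$ and two nonempty bundles
$P$ and $Q$. Fix a leaf of $c_r$ farthest from the junction. Lemma~\ref{lem:exch} gives two
differences.

If $P$ and $Q$ are compound, move $Q$ to a $k$-clique of degree $1$ in that leaf. Here
$U=P[r+1]$ and $V=[r+1]$, so the difference is $(P-1)(Q-1)[r+1]$, of degree $m-1$. Hence
\begin{equation}\label{eq:I1}
\xi(P-1)+\xi(Q-1)<1.
\end{equation}
If $r\ge1$, exchange $Q$ with that leaf. Here $U=P[r]$ and $V=y[r]$, so the difference is
$(P-y)(Q-y)[r]$. When $P\ne y$ and $Q=c_q$ with $q\ge1$, it has degree $m-3$, and we obtain
\begin{equation}\label{eq:I2}
\xi(P-y)+\tau_q+\tau_r<\tfrac43.
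\end{equation}

\begin{lemma}\label{lem:deg}
A junction with a comb branch has degree at most $4$.
\end{lemma}

\begin{proof}
Suppose that the degree is at least $5$. Let $c_r$ be the smallest comb branch, let $P$
consist of the two smallest other branches, and let $Q$ be the rest. By~\eqref{eq:I1} and
Lemma~\ref{lem:est}(d), $\xi(Q)<\frac13$. So $Q$ consists of leaves and at most one $c_1$.
In particular it contains a leaf, whence $r=0$ and $P=y^2$. As $T$ is not the star,
$Q=y^{m-6}c_1$.

Now $T$ itself arises from the star by the first move above, with difference
$(y^2-1)(y^{m-3}-1)$. Applying~\eqref{eq:principle} to both moves gives
\[
\mu\big((y^2-1)(Q-1)\big)\le\lambda\le\mu\big((y^2-1)(y^{m-3}-1)\big).
\]
But $|Q|=m-3$, $d_Q>0$ and $N_Q<2^{m-3}$. So $\xi(Q-1)>\xi(y^{m-3}-1)$ by~\eqref{eq:xi}, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:minfork}
No fork has a junction whose other branches are exactly a leaf and a comb branch.
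\end{lemma}

\begin{proof}
Let these branches be $y$ and $c_r$. Let $Q$ be the bundle hanging from a second junction
of the fork, and let $P\ne1$ be the product of the bundles hanging from its remaining
junctions. Move $Q$ to a $k$-clique of degree $1$ in a farthest leaf of $c_r$. Here
$U=1+zP[r+1]$ and $V=1+z[r+1]$. The difference $z(P-1)(Q-1)[r+1]$ has degree $m-1$ and
$\xi\ge\xi(z)=1$, contrary to~\eqref{eq:minp}.
\end{proof}

\begin{lemma}\label{lem:two}
At most one junction of degree $4$ carries a leaf.
\end{lemma}

\begin{proof}
Suppose that $C$ and $C'$ both do. Let $yP$ be the bundle at $C$ of the three branches not
containing $C'$, and define $yQ$ at $C'$ likewise. Put $\alpha=N_P$, $\beta=N_Q$, $a=|P|$,
$b=|Q|$ and $s=a+b+2$. Then $\alpha,\beta\ge4$ and $a,b\ge2$. Removing both bundles leaves
a series-reduced $k$-tree $T_0$ with $h=m-s$ cells. Define $U,V,W$ as in
Lemma~\ref{lem:exch}, and put $w=N_W$ and $d=d_h(W)$.

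Let the path from $C$ to $C'$ have $\ell$ cells. We claim that
\begin{equation}\label{eq:middle}
d\ge\ell w,\qquad N_U,N_V\le2w,\qquad d_h(U),d_h(V)\ge-d.
\end{equation}
The first holds because $W$ has degree $h$ and equals $x^\ell$ times the branches hanging
from the path. For the second, each junction inside the path has a side branch. So for
$0\le j<\ell$, at most $w/2^{\ell-1-j}$ of the sub-$k$-trees counted by $U$ contain exactly
$j$ cells of the path. The third holds because $U+W$ and $V+W$ are branch polynomials of
degree $h$.

Replace $(yP,yQ)$ once by $(y(1+xP),Q)$ and once by $(P,y(1+xQ))$, where $1+xP$ is a new
cell with $P$ attached at one $k$-clique. By~\eqref{eq:two}, the two differences sum to
\[
\Delta=W\omega+U\pi_P+V\pi_Q-(P-1)-(Q-1),
\]
where $\omega=yP(Q-1)+yQ(P-1)$ and $\pi_P=(1+x-x^2)P-y$. We have
$N_\omega=4\alpha\beta-2\alpha-2\beta$ and $\pi_P(1)=\alpha-2$, so $N_\Delta>0$. Using
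$d_P,d_Q\ge0$, we find
\begin{align*}
d_s(\omega)&\ge-N_\omega+2\alpha b+2\beta a,\\
d_s(\pi_P)&=d_P-\alpha(b+4)+2s-2\ \ge\ d_P+a-(\alpha b+4\alpha-8),\\
d_m(P-1)&=d_P+a-(\alpha-1)(h+b+2).
\end{align*}
Since $N_U,N_V\ge1$, it follows that $d_m(\Delta)\ge(d-w)N_\omega+\Sigma_P+\Sigma_Q$, where
\[
\Sigma_P=2w\alpha b+(\alpha-2)d_h(U)-N_U(\alpha b+4\alpha-8)+(\alpha-1)(h+b+2)
\]
and $\Sigma_Q$ is defined symmetrically.

If $\ell=1$, then $U=V=1$ and $d_h(U)=-h$. So
$\Sigma_P\ge\alpha b-4\alpha+8+4(\alpha-1)>0$, likewise $\Sigma_Q>0$, and $d_m(\Delta)>0$.
If $\ell\ge2$, then~\eqref{eq:middle} gives $\Sigma_P\ge-(d+8w)(\alpha-2)$, and so
\[
d_m(\Delta)\ge(d-w)N_\omega-(d+8w)(\alpha+\beta-4).
\]
The right side increases with $d$, and at $d=2w$ it equals
$4w\big((\alpha-3)(\beta-3)+1\big)>0$. Both cases contradict~\eqref{eq:minp}.
\end{proof}

\begin{lemma}\label{lem:noleaf}
Suppose that a junction carries no leaf, and that all its branches except possibly one,
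$X=1+xA$, are comb branches. Then it has degree $4$ and $X$ is a comb branch.
\end{lemma}

\begin{proof}
We first show that either $\xi(A)\ge\frac25$, or $A\in\{y^2,yc_1,y^3,y^2c_1\}$ and $A$
hangs from a single junction. Indeed, if $\xi(A)<\frac25$, then $A$ consists of leaves and
at most one $c_1$. Each further junction of the first cell of $X$ then carries a leaf, and
has degree at most $4$ by Lemma~\ref{lem:deg}. If there were two such junctions, one would
have degree $3$ by Lemma~\ref{lem:two}, contrary to Lemma~\ref{lem:minfork}.

For the four listed products, $\xi(A-1)$ equals $\frac23,\frac23,\frac37,\frac9{19}$. So in
every case $\xi(X-y)=1+\xi(A-1)>\frac43$, and~\eqref{eq:I2} excludes degree $3$. By
Lemma~\ref{lem:deg} the degree is $4$. Let $c$ be the smallest branch other than $X$, and
let $B$ be the product of the other two. By~\eqref{eq:I2}, $\xi(Xc-y)<\frac43$.

Suppose that $\xi(A)\ge\frac25$, so $N_A\ge16$. If $c\ne c_1$, then
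$\xi(Xc-y)\ge\xi(Xc)\ge\frac25+\frac9{17}+\frac7{11}>\frac43$. If $c=c_1$, then
by~\eqref{eq:xi} and $d_X=d_A+N_A-|A|-1$, the inequality $\xi(Xc-y)<\frac43$ reads
$15d_A<2N_A+9|A|+6$. This is false, because $d_A\ge\frac25N_A$ and
$|A|\le2\mu(A)\le\frac38N_A$.

It remains to exclude $A=yQ$ with $Q\in\{y^2,yc_1\}$. Compare $T$ with the $k$-tree in
which a junction has the three branches $c$, $1+xB$ and $1+xQ$, with $B$ and $Q$ each
attached at one $k$-clique. Here $m=|c|+|B|+|Q|+2$, and the difference is
\[
\Delta=xcB(Q-1)+(c-1)(B-1)-xQ(c-1),
\]
with $N_\Delta>0$. The first term has
\[
d_m=N_cN_B\big((N_Q-1)\xi(cB)+d_Q+|Q|\big)\ge N_cN_B(|Q|+1),
\]
since $\xi(cB)\ge\frac35$. The second has $d_m\ge-N_cN_B(|Q|+1)$, since $\xi(c-1)\ge1$.
Finally, $2\mu(xQ(c-1))\le2+|Q|+\frac15+2|c|\le m$, so the subtracted term has $d_m\le0$.
Thus $d_m(\Delta)\ge0$, contrary to~\eqref{eq:minp}.
\end{proof}

\subsection{The remaining candidates}

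\begin{proof}[Proof of Theorem~\ref{thm:min}]
Call a node of the incidence tree \emph{irregular} if it is a fork, a junction of degree at
least $4$, or a junction without a leaf. A branch at a junction that contains no irregular
node is a comb branch. If $T$ has no irregular node, it is a $k$-comb.

Otherwise consider the smallest subtree containing all irregular nodes, and a node of
degree at most $1$ in it. By Lemma~\ref{lem:minfork} this node is not a fork. So it is a
junction with at most one branch that is not a comb branch. By Lemmas~\ref{lem:deg}
and~\ref{lem:noleaf} it has degree $4$, and it carries a leaf unless it is the only
irregular node. Lemma~\ref{lem:two} now shows that there is only one irregular node. Thus
$T$ consists of four comb branches $c_p,c_q,c_r,c_s$ at one junction, say with
$p\le q\le r\le s$. If $r=0$, then $T$ is a $k$-comb, so assume $r\ge1$.

If $q=0$, then~\eqref{eq:I2} with $P=y^2$ gives $\tau_r+\tau_s<\frac13$, so $r\le2$ and
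$s\le3$. If $q\ge1$, then~\eqref{eq:I2} gives $\xi(c_pc_s-y)<\frac43$. We have
$\xi(c_3)=\frac{29}{23}$ and $\xi(yc_3-y)=\frac{18}{11}$. In all other cases with $s\ge3$,
Lemma~\ref{lem:est}(c) gives $\xi(c_pc_s)\ge\frac{29}{23}+\frac15>\frac43$. So $s\le2$.
Moreover, $\xi(c_2^2-y)=\frac{172}{119}>\frac43$, so $p\ge1$ forces $r=1$. Eleven
candidates remain.

For any number of comb branches $c_{r_1},c_{r_2},\dots$ at one junction,
\[
F_T=\prod_jc_{r_j}-1+\sum_j\sum_{0\le i<r_j}(yc_i-1).
\]
Here $c_r(1)=3\cdot2^r-1$ and $c_r'(1)=(9r-4)2^{r-1}+3$. This gives the mean order of the
$k$-comb stated in the theorem, as well as the pairs in the table below. A $k$-tree with
pair $(N,R)$ has mean order $k+R/(N+K)$, so comparing two of them is a linear inequality in
$K$. For integers $K$, the mean of a candidate is at most that of the star exactly when
$K\ge K_-$, and at most that of the comb exactly when $K\le K_+$.
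\[
\begin{array}{c|c|c|c|r|r}
m&\text{pair of the comb}&pqrs&\text{pair of the candidate}&K_-&K_+\\\hline
8&(99,405)&0011&(105,428)&3&6\\\hline
10&(216,1134)&0012&(234,1221)&14&18\\
&&0111&(258,1337)&13&18\\\hline
12&(453,2947)&0013&(495,3198)&44&40\\
&&0022&(507,3262)&43&52\\
&&0112&(567,3618)&43&47\\
&&1111&(636,4016)&40&51\\\hline
14&(930,7288)&0023&(1056,8167)&120&114\\
&&0122&(1236,9415)&119&118\\
&&1112&(1395,10512)&118&121\\\hline
16&(1887,17405)&0222&(2697,23912)&306&279
\end{array}
\]
Since $K=km+1$, the condition $K_-\le K\le K_+$ holds only for $m=12$ and $k=4$, where
$K=49$, and only for the candidates $0022$ and $1111$. In this case both are strictly below
the star and the comb, and $\frac{4016}{685}<\frac{3262}{556}$ selects $1111$.
\end{proof}

\section{The maximum global mean order}\label{sec:max}

This section proves Theorem~\ref{thm:max} and Corollary~\ref{cor:max}. Throughout, $T$ is a
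maximizer other than the $k$-star. By~\eqref{eq:principle}, no difference has $\Psi>0$. To
use this we need lower bounds on $\lambda$. They come from turning an inner cell into a
leaf, and they do not depend on $k$.

\begin{lemma}\label{lem:contract}
Let $1+xA$ be a branch other than a leaf at a junction $C$, and let $R$ be the bundle of
the other branches at $C$. Then $\lambda>\mu(R)+\mu(A-1)$.
\end{lemma}

\begin{proof}
Write $A=\prod_jA_j$, where the $A_j$ are the bundles at the further junctions of the first
cell. Move all of them to $C$. This adds $f=R(A-1)-\sum_j(A_j-1)$ to $G_T$. As $N_f>0$, we
have $\lambda\ge\mu(f)$. By Lemma~\ref{lem:est}(e) and $\mu(R)\ge1$, each subtracted term
satisfies $\mu(A_j-1)\le\mu(A)+\frac13<\mu(R(A-1))$. Hence $\mu(f)>\mu(R(A-1))$.
\end{proof}

\subsection{The inner cells form a spine}

In the next two lemmas a bundle can be shifted in two opposite directions. We show that one
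of the shifts raises the mean, in the main case by adding the two differences.

\begin{lemma}\label{lem:junction}
A junction lying in at least two inner cells has degree $3$ and carries a leaf.
\end{lemma}

\begin{proof}
Suppose not. We first find a junction $C$ with non-leaf branches $B_j=1+xA_j$ ($j=1,2$)
such that the bundle $X$ of its other branches is not $y$, and the first cell of each $B_j$
has a junction $C_j\ne C$ carrying a leaf. If no junction lies in three or more inner
cells, then every junction carries a leaf, and any counterexample will do. Otherwise, let
$C$ have degree at most $1$ in the smallest subtree of the incidence tree containing all
such junctions. Two of its non-leaf branches then contain no such junction.

The $k$-tree with three branches $c_1$ at one junction has $m=9$ and pair $(133,612)$. It
loses to the star, since $\frac{612}{133+K}<\frac{2304}{511+K}$ for $K\ge4$. So we may
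assume $X\ne c_1$, after exchanging the roles of $X$ and some $B_j$ if necessary.

Let $yQ_j$ be the bundle hanging from $C_j$. Exchanging $X$ with a leaf at $C_2$, or at
$C_1$, gives the differences
\[
(X-y)(B_1-Q_2)\qquad\text{and}\qquad(X-y)(B_2-Q_1).
\]
By Lemmas~\ref{lem:contract} and~\ref{lem:est}(b),
\begin{equation}\label{eq:slack}
\lambda-\mu(X-y)-\mu(B_1)>\mu(A_2-1)-\tfrac{17}{33},
\end{equation}
and the same holds with the indices exchanged. Assume $N_{A_2}\le N_{A_1}$. If $A_2=y^2$,
then $Q_2=y$ and the right side of~\eqref{eq:slack} exceeds $\frac{11}{15}$. If $A_2=y^3$,
then $Q_2=y^2$ and it exceeds $\frac{80}{77}$. In both cases the first difference has
$\Psi>0$ by Lemma~\ref{lem:est}(b).

Otherwise the right side is at least $\frac{32}{15}-\frac{17}{33}>\frac32$, for both orders
of the indices. Write $A_j=Q_jH_j$, where the product $H_j$ has a factor $y$.
By~\eqref{eq:sub} and Lemma~\ref{lem:est}(a),
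\[
\mu(B_j-Q_j)-\mu(B_j)<\frac{1+\mu(H_j)}{N_{H_j}-1}\le\frac32 .
\]
So $\Psi((X-y)(B_j-Q_j))>0$ for $j=1,2$. These two polynomials have the same sum as the two
differences, a contradiction.
\end{proof}

\begin{lemma}\label{lem:maxfork}
A cell adjacent to two inner cells is not a fork.
\end{lemma}

\begin{proof}
Suppose that $e$ is such a fork, so $k\ge2$. By Lemma~\ref{lem:junction}, bundles $yB_1$
and $yB_2$ hang from two of its junctions, where $B_j=1+xA_j$ is not a leaf. Let $X$ be the
bundle hanging from a third junction, and let $M$ be the product of the remaining bundles,
possibly $1$. Among the $k$ $k$-cliques of the first cell of $B_j$ that are not in $e$,
choose $C_j$ so that its bundle $Y_j$, possibly $1$, has the least $N_{Y_j}$. Put
$E_j=zyMB_j$. Moving $X$ to $C_2$, or to $C_1$, gives the differences
\[
(X-1)(E_1-zA_2-Y_2+1)\qquad\text{and}\qquad(X-1)(E_2-zA_1-Y_1+1).
\]

Let $\kappa_j=\lambda-\mu((X-1)E_j)$. Apply Lemma~\ref{lem:contract} to $B_2$, with
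$R=y(1+Z)$ and $Z=zXMB_1$. By Lemma~\ref{lem:est}(a) and (e),
\[
\kappa_1>\mu(A_2-1)-\tfrac13-\eta,\qquad\text{where}\quad
\eta=\frac{\mu(Z)}{N_Z+1}<\frac{\frac52+\mu(B_1)}{8N_{B_1}}.
\]
For $B_1\in\{c_1,s_3,c_2\}$ this gives $\eta<\frac19$. Otherwise $N_{A_1}\ge16$, and
$\mu(B_1)<1+\frac3{16}N_{A_1}$ gives $\eta<\frac1{20}$. The same holds with the indices
exchanged.

Assume $N_{A_2}\le N_{A_1}$. If $A_2$ is $y^2$ or $y^3$, then $Y_2=1$, and the first
difference is $(X-1)zy(MB_1-A_2/y)$. It has $\Psi>0$ by Lemma~\ref{lem:est}(b), because
$\kappa_1>\frac89>\frac{11}{15}$ or $\kappa_1>\frac{80}{63}>\frac{80}{77}$, respectively.

Otherwise $\mu(A_j-1)\ge\frac{32}{15}$ for both $j$. Then $\kappa_j>\frac32$, and
$\kappa_j>\frac74$ if $N_{A_j}\ge16$. After adding the two differences and regrouping, it
suffices to show that
\[
\Theta:=\frac{\Psi\big((X-1)(E_j-zA_j-Y_j+1)\big)}{N_X-1}>0
\]
for each $j$. Drop the index $j$ and put $u=N_Y$. Then
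\begin{align*}
\Theta={}&4N_M(N_A+1)\kappa-2N_A\big(\kappa+\tfrac12+\mu(M)+\mu(B)-\mu(A)\big)\\
&-(u-1)\big(\kappa+2+\mu(M)+\mu(B)\big)+u\mu(Y).
\end{align*}
Since $\mu(M)\le N_M-1$ and $u\le N_A$, replacing $M$ by $1$ with $\kappa$ fixed does not
increase this expression. Using $N_A(\mu(B)-\mu(A))=N_A-\mu(B)$, we get
\[
\Theta\ge(2\kappa-3)N_A+4\kappa+2\mu(B)-(u-1)\big(\kappa+2+\mu(B)\big)+u\mu(Y).
\]
This is positive if $Y=1$. If not, then by the choice of $Y$ we have $A=YY^*$ with $Y^*$
compound and $v:=N_{Y^*}\ge u\ge4$. The bound increases with $\kappa$, so we may put
$\kappa=\frac74$. With $\mu(B)<1+\mu(Y)+\frac v4$ and $\mu(Y)\ge1$, we obtain
\[
4\Theta\ge(u+3)v-19u+55+12\mu(Y)\ge u^2-16u+67>0.\qedhere
\]
\end{proof}

\subsection{The leaves at the ends}

Let $L_{a,j}=\sum_g(y^g-1)$, where $g$ runs over the group sizes when $a$ leaves are spread
over $j$ cliques, and let $L_a=L_{a,k}$. Consider a spine of length $t+1\ge2$ with $a$ and
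$b$ leaves spread at its ends. Sorting the connected sets of cells by their inner cells
gives
\begin{equation}\label{eq:F}
F=xz^ty^{a+b}+z[t](y^a+y^b)+\sum_{j=1}^{t-1}(t-j)yz^j+tx+L_a+L_b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By Lemmas~\ref{lem:junction} and~\ref{lem:maxfork}, $T$ is a spine $e_1,\dots,e_i$ with
groups of leaves at unused $k$-cliques of $e_1$ and $e_i$. If a group has size $g$, then
$\lambda>\frac g2+\frac43$ by Lemma~\ref{lem:contract}. So each of the following changes
within one cell would give a difference with $\Psi>0$.
\begin{itemize}
\item Moving a leaf from a group of size $g$ to one of size $g'\le g-2$ gives
$x^2(y^{g'}+\dots+y^{g-2})$, of mean at most $\frac g2+1$.
\item Moving two leaves from a group of size $g\ge4$ to a $k$-clique of degree $1$ gives
$(y^2-1)(y^{g-2}-1)$, of mean at most $\frac g2+\frac23$.
\item Using a $k$-clique of degree $1$ to turn two groups of size $3$ into three groups of
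size $2$ gives $2y^3-3y^2+1$, with $N=5$ and mean $\frac{12}5$.
\end{itemize}
Hence the leaves are spread. This settles $i=1$.

Let $i=t+1\ge2$, and suppose that the ends have $a$ and $b$ leaves with $a\ge b+2$. Passing
to $(a-1,b+1)$ gives, by~\eqref{eq:F}, the difference
\[
\Delta=\Delta_0+\Lambda_{a-1}-\Lambda_b,\qquad
\Delta_0=x^2z[t]\sum_{j=b}^{a-2}y^j,\qquad\Lambda_s=L_{s+1}-L_s .
\]
The term of $\Delta_0$ with index $j$ has mean $\theta-\frac{a-2-j}2$, where
\[
\theta=\frac32\Big(t-1+\frac t{2^t-1}\Big)+\frac a2+1\le\frac{3t+a+2}2 .
\]
Put $\sigma=\lambda-\theta$, and apply Lemma~\ref{lem:contract} to the branch $1+xy^b$,
with $R=y[t]+z^ty^a$. For $t=1$ we have
$\mu(R)=\frac{3+a}2-\frac{1+a/2}{2^a+1}\ge\frac{3+a}2-\frac3{17}$. In general, with
$\delta_a=\frac{a+5}{2^a+2}$,
\[
N_R=2^t(2^a+2)-2,\qquad R'(1)=2^t(2^a+2)\Big(\frac{3t+a}2-\delta_a\Big)+5,
\]
so $\mu(R)>\frac{3t+a-1}2$ because $a\ge4$. Consequently
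\begin{equation}\label{eq:sigma}
\sigma>\mu(y^b-1)-1-\tfrac3{17}>0,\qquad\text{and}\qquad
\sigma>\tfrac23\ \text{ if $b\ge4$ or $t\ge3$.}
\end{equation}
In particular $\Psi(\Delta_0)>0$.

If $s$ is odd and $s<2k$, then $\Lambda_s=2y^2-y^3-1$ and $\Psi(\Lambda_s)=4-\lambda$.
Otherwise $\Lambda_s=xy^g$ with $g=\max\{2,\lfloor s/k\rfloor\}$. Since $\lambda>\theta$,
the numbers $\Psi(xy^g)$ increase for $2\le g\le a-1$, starting from
$4\lambda-8>4-\lambda$. So $\Psi(\Lambda_{a-1})\ge\Psi(\Lambda_b)$, and hence
$\Psi(\Delta)>0$, unless $a$ and $b$ are even and $a\le2k$. In that case
\[
\Psi(\Delta)=\Psi(\Delta_0)-5\lambda+12\ge\Psi(\Delta_0)-5\sigma-\frac{15t+5a-14}2 .
\]

\textbf{Case 1:} $b\ge4$ or $t\ge3$. By~\eqref{eq:sigma},
$\Psi(\Delta_0)-5\sigma\ge\frac23\big((2^{t+1}-2)2^{a-2}-5\big)$. This exceeds
$\frac{15t+5a-14}2$ at $(t,a)=(1,6)$ and $(3,4)$, and it grows faster in both variables. So
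$\Psi(\Delta)>0$.

\textbf{Case 2:} $b=2$ and $a\ge6$. The terms $j=a-3$ and $j=a-4$ give
$\Psi(\Delta_0)-5\sigma\ge2^{t+a-3}>\frac{15t+5a-14}2$. Again $\Psi(\Delta)>0$.

\textbf{Case 3:} $(a,b)=(4,2)$ and $t\le2$. Here $k\ge2$, and $T$ has pair $(178,849)$ if
$t=1$ and $(391,2330)$ if $t=2$. The first is beaten by a single inner cell with groups of
sizes $2,3,3$, which has pair $(273,1308)$. The second is beaten by $D_2$, which has pair
$(589,3569)$. In each comparison both $F(1)$ and $F'(1)/F(1)$ increase, so the mean order
increases for every $K$.

All cases are contradictory, so $|a-b|\le1$ and $T$ is a $D_i$.
\end{proof}

\subsection{The extremal values}\label{sec:values}

We have $F_{D_0}=y^m-1$ and $F_{D_1}=xy^{m-1}+L_{m-1,k+1}$. For $i=t+1\ge2$, put
$J=2^t(2^a+2)(2^b+2)$ and $L=L_a+L_b$. Summing the geometric series in~\eqref{eq:F} gives
\begin{equation}\label{eq:closed}
\begin{aligned}
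F(1)&=J-2^{a+1}-2^{b+1}-3t-4+L(1),\\
F'(1)&=J\Big(\frac{m+i}2-\delta_a-\delta_b\Big)+(3-a)2^a+(3-b)2^b+5t+16+L'(1),
\end{aligned}
\end{equation}
and $\mu(D_i)=k+F'(1)/(F(1)+km+1)$.

\begin{proof}[Proof of Corollary~\ref{cor:max}]
For all $i$ we have $\mu(D_i)-k\le\frac{m+i}2$. This is clear for the star, and for $i\ge1$
no summand of $F$ has a larger mean. So $\mu(D_i)-k\le\frac{3m-12}4$ if
$i\le\frac{m-12}2$. For the other $i$ we have $a+b\le12$, and~\eqref{eq:closed} gives
\[
\mu(D_i)-k=\frac{3m+1}4-\phi(a)-\phi(b)+O\big(km^22^{-m/2}\big),\qquad
\phi(a)=\frac a4+\delta_a .
\]
The values $\phi(2),\dots,\phi(6)$ are
$\frac53,\frac{31}{20},\frac32,\frac{105}{68},\frac53$. If $m$ is odd, then $a=b$, and
$\phi(a)+\phi(b)$ has its unique minimum $3$ at $(4,4)$. If $m$ is even, then $a=b+1$, and
the unique minimum is $3+\frac3{68}$, at $(5,4)$. Both correspond to
$i=\lfloor\frac{m-7}2\rfloor$. For $c$ large, the error term is too small to affect these
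comparisons, which proves the first statement.

For the second, the formulas above show that $F(1)=\Theta(2^{m-i})$ and
$\mu(F)=\frac{m+i}2+O(1)$, uniformly in $i$ and $k$. Put $j=m-\log_2(km^2)\ge0$. Then
\[
\mu(D_i)-k=\frac{\frac{m+i}2+O(1)}{1+\Theta(2^{i-j}/m)} .
\]
This equals $\frac{m+i}2+O(1)$ for $i\le j$. It is at most $\frac{m+j}2+O(1)$ for $i>j$,
since $2^{i-j}$ outgrows $i-j$. Maximizing over $0\le i\le\frac{m-3}2$ gives
$\frac12(m+\min\{j,\frac m2\})+O(1)$, as required.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:min} and~\ref{thm:max} give the best possible bounds
in~\cite[Problem~6]{SO18} for every $k$ and $n$. When $2^{m/2}<ckm^2$, the maximum is the
largest of $\lfloor\frac{m-1}2\rfloor$ explicit fractions, and we have not derived a closed
formula for the optimal index.

Deleting the simplicial vertices of a $D_i$ leaves a path-type $k$-tree. So
Theorem~\ref{thm:max} gives a positive answer to the series-reduced analogue of the
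caterpillar question of Luo and Xu~\cite{LX23}. It does not answer their original question,
because Lemma~\ref{lem:est} fails when $k$-cliques of degree $2$ are allowed.
Lemma~\ref{lem:exch} holds for all $k$-trees and may be of use there.

\begin{thebibliography}{10}

\bibitem{BKMO}
K.~J. Balodis, M.~E. Kroeker, L.~Mol, and O.~R. Oellermann.
On the mean order of connected induced subgraphs of block graphs.
\emph{Australas. J. Combin.}, 76(1):128--148, 2020.

\bibitem{CMWY}
S.~Cambie, B.~McCoy, S.~Wagner, and C.~Yap.
Bounding mean orders of sub-$k$-trees of $k$-trees.
\emph{Electron. J. Combin.}, 31(1):P1.62, 2024. arXiv:2309.16545.

\bibitem{CWW21}
S.~Cambie, S.~Wagner, and H.~Wang.
On the maximum mean subtree order of trees.
\emph{European J. Combin.}, 97:103388, 2021.

\bibitem{H14}
J.~Haslegrave.
Extremal results on average subtree density of series-reduced trees.
\emph{J. Combin. Theory Ser. B}, 107:26--41, 2014.

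\bibitem{J83}
R.~E. Jamison.
On the average number of nodes in a subtree of a tree.
\emph{J. Combin. Theory Ser. B}, 35(3):207--223, 1983.

\bibitem{J26}
E.~H. Jiang et al.
Continual graph memory and community infrastructure for AI-assisted mathematical discovery.
arXiv:2610.02945, 2026.

\bibitem{LX23}
Z.~Luo and K.~Xu.
On the local and global mean orders of sub-$k$-trees of $k$-trees.
\emph{Electron. J. Combin.}, 30(1):P1.43, 2023.

\bibitem{MO19}
L.~Mol and O.~R. Oellermann.
Maximizing the mean subtree order.
\emph{J. Graph Theory}, 91(4):326--352, 2019.

\bibitem{SO18}
A.~M. Stephens and O.~R. Oellermann.
The mean order of sub-$k$-trees of $k$-trees.
\emph{J. Graph Theory}, 88:61--79, 2018.

\bibitem{VW10}
A.~Vince and H.~Wang.
The average order of a subtree of a tree.
\emph{J. Combin. Theory Ser. B}, 100(2):161--170, 2010.

\end{thebibliography}
\end{document}
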